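\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{prob}[prop]{Problem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Det}{det}
\DeclareMathOperator{\re}{Re}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Renormalized determinants at critical regularity.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a closed manifold of dimension $d$, we perturb an elliptic differential operator $P$ by operators $V$ whose order is lower by $k$. We prove that the renormalized determinants of $P+V$, among them the zeta determinant, are entire functions on the critical Sobolev space $H^{d/2-k}$ and have order of growth $d/k$, up to logarithmic corrections governed by Wodzicki residues. For self-adjoint Laplace and Dirac operators both statements are optimal, logarithms included. This improves the regularity and the growth in the main theorems of Dang.

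We also show that locality and boundedness near $V=0$ in the critical norm determine the determinant up to exactly the counterterms allowed by power counting. As a consequence, Quillen's conjectural picture of the determinant line holds for elliptic operators of any index.
\end{abstract}

\maketitle

\section{Introduction.}

Fix a closed Riemannian manifold $M$ of dimension $d$. We study the determinant of an elliptic operator on $M$ as a holomorphic function of a complex perturbation of lower order. The two basic examples are
\begin{itemize}
\item the bosonic family $\Delta+V$, where $\Delta$ is a generalized Laplacian,
\item the fermionic family $D+V$, where $D$ is a possibly chiral Dirac operator.
\end{itemize}
In both, $V$ is a bundle map. We determine how rough $V$ may be, how fast the determinant grows with $V$, and how much freedom remains in its definition.

\subsubsection{External fields and power counting.}
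In quantum field theory these determinants describe a free field in the background $V$. If the order of $V$ is $k$ less than that of the operator, then $V$ rescales as $\lambda^kV(\lambda x)$. Dimensional analysis makes three predictions. The natural space for $V$ should be $H^{d/2-k}$, whose homogeneous norm is scale invariant. The logarithm of the determinant should be at most of size $\|V\|^{d/k}$. Counterterms should have dimension at most $d$. We prove all three, and locate the logarithms that correct the first two.

\subsubsection{Dang's theorems.}
For $\Delta$ and $D$ invertible, Dang \cite[Theorem 2]{Dang} proved that the zeta determinants are entire functions of $V$, and that
\begin{equation}\label{e:dang}
|\Det_\zeta(\Delta+V)|\le Ce^{C\|V\|_{C^{d-3}}^{[d/2]+1}},\qquad
|\Det_\zeta(D^*(D+V))|\le Ce^{C\|V\|_{C^{d-1}}^{d+1}}.
\end{equation}
They therefore extend to $C^{d-3}\cap L^\infty$ and to $C^{d-1}$. His main theorem \cite[Theorem 3]{Dang} classifies the entire functions which have the right zeros, the growth \eqref{e:dang}, prescribed higher derivatives, and a second differential which is prescribed off the diagonal and conormal along it. They are the functions $e^Q\Det_\zeta$, where $Q$ is a local polynomial of degree at most $[d/k]$ in the jets of $V$ of order $d-3$, respectively $d-1$.

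The exponents in \eqref{e:dang} are presented in \cite{Dang} as optimal, but we show that both the growth and the number of derivatives can be lowered.\footnote{The lower bound $[d/2]+1$ on the order, stated in \cite[Lemma 11.2]{Dang}, is too large. The Weyl law used there gives $d/2$. We use the numbering of the arXiv version.} The table compares the two sets of results. A growth entry bounds $\log|\det|$ for $V$ of norm $r\geq2$, and $H^{t,1/2}$ is $H^t$ with an extra half power of a logarithm.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|c|c|c|c|}
\hline
&\multicolumn{2}{c|}{\text{\cite{Dang}}}&\multicolumn{2}{c|}{\text{this paper}}\\
&\text{space}&\text{growth}&\text{space}&\text{growth}\\
\hline
\text{bosons, }d\ge3\text{ odd}&C^{d-3}&r^{(d+1)/2}&H^{d/2-2}&r^{d/2}\\
\text{bosons, }d\text{ even}&C^{d-3}\cap L^\infty&r^{d/2+1}&H^{d/2-2,1/2}&r^{d/2}\log r\\
\text{fermions, }d\ge3\text{ odd}&C^{d-1}&r^{d+1}&H^{d/2-1}&r^{d}\\
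\text{fermions, }d\ge4\text{ even}&C^{d-1}&r^{d+1}&H^{d/2-1,1/2}&r^{d}\log r\\
\text{Cauchy--Riemann, }d=2&C^{1}&r^{3}&L^2&r^{2}\\
\hline
\end{array}
\]
Our growth bounds hold in the norm of the new space, except for bosons in dimensions $3$ and $2$, where the norms are $L^{3/2}$ and $L^\infty$.

\subsubsection{Quillen's conjectural picture.}
In notes of 1989, Quillen \cite[p.~284]{Q89} suggested that the determinant line over the space of gauge fields has preferred local trivializations, defined up to the exponential of a polynomial. These should form a principal bundle with a flat connection. This is addressed in \cite[Theorem 4]{Dang} for invertible $D$, by dividing the canonical section by a determinant. When the index is not zero, that section vanishes identically. Theorem~\ref{t:quillen} treats every elliptic operator, whatever its index.

\subsection{Notations.}
Every bundle is Hermitian and carries a unitary connection, and $\Lambda=(1+\nabla^*\nabla)^{1/2}$ acts on its sections. The space $H^{t,a}$ has the norm
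\[
\|V\|_{t,a}=\|\Lambda^t(1+\log\Lambda)^aV\|_{L^2},
\]
and $H^t=H^{t,0}$. In charts this norm is equivalent to the one given by the Fourier weight $\jp\eta^t(1+\log\jp\eta)^a$. Pairs $(t,a)$ are ordered lexicographically. Balls are centered at $0$.

We write $\sigma_j(K)$ for the singular values of a compact operator and $(\II_p,\|\cdot\|_p)$ for the Schatten ideals. We put $\|K\|_{u,\infty}=\sup_jj^{1/u}\sigma_j(K)$, which is equivalent to a norm when $u>1$. A function on an open subset of a normed space is \emph{holomorphic} if it is locally bounded and holomorphic on complex lines. Its Taylor coefficients are then continuous and obey Cauchy's inequalities.

\section{Preliminary material.}

\subsection{Gohberg--Krein determinants.}
For $K\in\II_p$, $p\ge2$, with eigenvalues $\mu_j$ ordered by decreasing modulus, put
\[
\Det_p(1+K)=\prod_j(1+\mu_j)\exp\Big(\sum_{n=1}^{p-1}\frac{(-\mu_j)^n}{n}\Big).
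\]
This function is entire on $\II_p$, vanishes exactly when $1+K$ is not invertible, and satisfies $\log|\Det_p(1+K)|\le C\|K\|_p^p$. The Fredholm determinant is denoted by $\Det_F$. We use the inequalities of Weyl and Horn,
\[
|\mu_1\cdots\mu_j|\le\sigma_1(K)\cdots\sigma_j(K),\qquad \|K_1\cdots K_n\|_1\le\sum_j\sigma_j(K_1)\cdots\sigma_j(K_n).
\]
All of this is in \cite{Simon}. We also use Cwikel's estimate \cite{Cwikel} on $\R^d$:
\begin{equation}\label{e:cwikel}
\|f(x)\jp{-i\nabla}^{-\alpha}\|_{d/\alpha,\infty}\le C\|f\|_{L^{d/\alpha}},\qquad 0<\alpha<d/2.
\end{equation}

\subsection{Residues and weighted traces.}\label{ss:seeley}
We recall some standard facts \cite{Seeley,KV,PS}. The powers $\Lambda^{-z}$ form a holomorphic family of classical pseudodifferential operators of order $-z$. On vertical strips, Seeley's contour integral bounds every seminorm of the homogeneous components and of the remainders by $Ce^{C|z|}$.

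If $A,A'$ are classical, the restriction to the diagonal of the kernel of $A\Lambda^{-z}A'$ continues meromorphically in $z$, with values in smooth sections. Near $z=0$,
\[
\Tr(A\Lambda^{-z})=\frac{\res A}{z}+\Tr^\Lambda A+O(z),\qquad
\res A=(2\pi)^{-d}\int_{S^*M}\tr a_{-d},
\]
where $a_{-d}$ is the component of degree $-d$ of the symbol. The residue is a trace, and $\Tr^\Lambda A=\Tr A$ when $A$ has order less than $-d$.

Let $L$ be invertible and elliptic of order $l>0$, with an Agmon angle, and define $\Tr^L$ in the same way from $L^{-z}$. Then $l^{-1}\log L-\log\Lambda$ is classical of order $0$. For $A$ classical, and for smooth families $L_t$ of such operators with a common order and angle,
\begin{equation}\label{e:weights}
\Tr^LA-\Tr^\Lambda A=-\res\big(A(l^{-1}\log L-\log\Lambda)\big),\qquad
\frac{d}{dt}\log\Det_\zeta L_t=\Tr^{L_t}(\dot L_tL_t^{-1}).
\end{equation}

\subsection{Geometric setting.}
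Let $E',F$ be bundles and let $B$ be a subbundle of $\Hom(E',F)$. Let $G:C^\infty(F)\to C^\infty(E')$ be a classical pseudodifferential operator of integer order $-k$, with $1\le k\le d$. (For $k>d$ no renormalization is needed.) Throughout,
\[
\boxed{q=\frac dk,\qquad p=[q]+1,\qquad s=\frac d2-k.}
\]
We shall define determinants of $1+VG$ for sections $V$ of $B$. When $1+VG$ is invertible we put $G_V=G(1+VG)^{-1}$.

In the \emph{geometric case}, $P:C^\infty(E)\to C^\infty(F)$ is an invertible elliptic differential operator of order $m\ge k$. We take $E'=J^{m-k}E$ and $G=\mathbf jP^{-1}$, where $\mathbf j$ is the jet operator. A section $V$ is identified with the differential operator $V\mathbf j$ of order $m-k$, so that $1+VG=(P+V)P^{-1}$.

The \emph{bosonic case} is $P=\Delta$, self-adjoint with principal symbol $|\xi|^2$, and $k=m=2$. The \emph{fermionic case} is $P=D$, with $D^*D$ and $DD^*$ generalized Laplacians, and $k=m=1$. In both, $B=\Hom(E,F)$.

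\begin{defi}[The two logarithms]
Put $\rho_n(V_1,\dots,V_n)=\res(V_1G\cdots V_nG)$ and $\rho_n(V)=\rho_n(V,\dots,V)$.
\begin{itemize}
\item Let $\epsilon=0$ if $k<d$ and $\rho_n(V)=0$ for all $V\in C^\infty(B)$ and $2\le n\le q$. Otherwise let $\epsilon=1$.
\item Let $\nu=1$ if $q$ is an integer and $\rho_q(V)\ne0$ for some $V\in C^\infty(B)$. Otherwise let $\nu=0$.
\end{itemize}
The \textbf{critical space} is $\HH=H^{s,\epsilon/2}(B)$.
\end{defi}

In the geometric case the component of degree $-l$ of the symbol of $G$ has parity $(-1)^l$ in $\xi$, and composition preserves this property. So all $\rho_n$ vanish when $d$ is odd. Then $\nu=0$, and $\epsilon=0$ if $k<d$.

\subsection{Counterterms and the model determinant.}
\begin{defi}[Power counting]
A monomial $\partial^{\alpha_1}V^{i_1}\cdots\partial^{\alpha_n}V^{i_n}$ in the components of $V$ has \textbf{dimension} $nk+\sum|\alpha_j|$. The space $\OO_d$ is spanned by the integrals of monomials with $n\ge1$ and dimension at most $d$, against smooth functions supported in trivializing charts.
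\end{defi}

For smooth $V$ we put $T_n(V)=\Tr^\Lambda((VG)^n)$ and
\begin{equation}\label{e:model}
\boxed{\DD_G(V)=\exp\Big(\sum_{1\le n\le q}\frac{(-1)^{n+1}}{n}T_n(V)\Big)\Det_p(1+VG).}
\end{equation}
Differentiating along a ray gives
\begin{equation}\label{e:ray}
\frac{d}{dt}\log\DD_G(tV)=\Tr^\Lambda\big(VG(1+tVG)^{-1}\big).
\end{equation}

\section{Main Theorems.}

\subsection{Regularity and growth.}
Let $N(V)$ be $\|V\|_\HH$ if $q\ge2$, $\|V\|_{L^q}$ if $1<q<2$, and $\|V\|_{L^\infty}$ if $q=1$.

\begin{thm}\label{t:growth}
For every $Q\in\OO_d$, the function $f=e^Q\DD_G$ extends to an entire function on $\HH$. It vanishes exactly when $1+VG$ is not invertible on $H^{-k/2}(F)$, and
\begin{equation}\label{e:growth}
\boxed{\log|f(V)|\le C\,r^{d/k}(\log r)^\nu,\qquad r=2+N(V).}
\end{equation}
In the geometric case, let $U$ be an invertible elliptic differential operator such that $PU$ has an Agmon angle. Then $\Det_\zeta((P+V)U)/\Det_\zeta(PU)$ coincides with such an $f$ near $V=0$ in $C^\infty(B)$.
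\end{thm}

The choices $U=1$ for bosons and $U=D^*$ for fermions give the determinants in \eqref{e:dang}. It follows that all the determinants $e^Q\Det_\zeta$ of \cite{Dang} obey \eqref{e:growth} in some $C^l$ norm, because their $Q$ has degree at most $d/k$.

\subsection{Classification by a condition at the origin.}

\begin{prob}\label{prob}
Find the functions $f$, with $f(0)=1$, which are holomorphic and bounded on a ball $\{V\in C^\infty(B):\|V\|_{H^t}<\eta\}$ for some $\eta>0$ and some $t<s+\frac k{d+1}$, and which satisfy the following for all $V$ near $0$ in $C^\infty(B)$.
\begin{enumerate}
\item[(i)] The distribution $D\log f(V)$ is smooth.
\item[(ii)] If $V_1,V_2$ have disjoint supports, then $D^2\log f(V)(V_1,V_2)=-\Tr(V_1G_VV_2G_V)$.
\end{enumerate}
\end{prob}

Condition (ii) is the locality axiom of \cite[Problem 3.2]{Dang}, with the sign of \cite{KV}. Condition (i) replaces the wave front condition. It also excludes factors such as $e^{V(x_0)}$, which no condition on second differentials can detect. Nothing is assumed about zeros, about growth at infinity, or about higher derivatives.

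\begin{thm}\label{t:class}
The solutions of Problem~\ref{prob} are exactly the functions $e^Q\DD_G$ with $Q\in\OO_d$. In particular, $\OO_d$ acts freely and transitively on them, and each of them has all the properties listed in Theorem~\ref{t:growth}.
\end{thm}

For bosons in dimension $4$, for instance, the counterterms are linear or quadratic in $V$ and contain no derivatives. The term $\int\tr(\nabla V\cdot\nabla V)$, which is allowed in \cite{Dang}, is excluded. For $k=1$ the range of $t$ cannot be enlarged, since $H^{s+1/(d+1)}\subset L^{d+1}$ and monomials of degree $d+1$ then become bounded.

\subsection{Optimality.}

\begin{thm}\label{t:sharp}
\leavevmode
\begin{enumerate}
\item In the geometric case with $k<d$ and $B=\Hom(E',F)$, no solution of Problem~\ref{prob} is bounded on a ball of $H^{t,a}$ if $(t,a)<(s,0)$.
\item In the bosonic and fermionic cases with $d\ge2$, the same is true whenever $(t,a)<(s,\epsilon/2)$. Here $\epsilon=1$ if and only if $d$ is even, except possibly for fermions with $d=2$. Cauchy--Riemann operators have $\epsilon=\nu=0$.
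\item Let $V\in C^\infty(B)$, and let $\varphi$ be any entire function of one variable with the same zeros and multiplicities as $\zeta\mapsto\DD_G(\zeta V)$. If $q$ is an integer and $\rho_q(V)\neq0$, then for some $c>0$ and all large $r$,
\[
\max_{|\zeta|=r}\log|\varphi(\zeta)|\ge c\,r^{d/k}\log r.
\]
If $P$ is self-adjoint, $k=m$ and $V=\mathrm{Id}$, the maximum is at least $c\,r^{d/k}$.
\end{enumerate}
\end{thm}

Thus the logarithm in \eqref{e:growth} is needed exactly when $\nu=1$. This is the case for $\Delta$ and for self-adjoint $D$ in even dimension, because $\rho_q(\mathrm{Id})>0$.

We do not claim optimality beyond these statements. When $k<m$, all coefficients of $V$ are given the same weight $k$, and (1) only tests those of top order. When $\nu=0$ and $P$ is not self-adjoint, we prove no lower bound on the growth.

\subsection{Trivializations of Quillen's line bundle.}\label{ss:line}
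Now let $P$ be any elliptic differential operator of order $m\ge k$, of any index. Add to it a zero map between finite dimensional spaces so as to make the index $0$. For $S$ of finite rank with smooth kernel, call $P_S$ the sum of this operator and $S$. We only consider those $S$ for which $P_S$ is invertible.

Let $G_S$ be $\mathbf j$ composed with the block of $P_S^{-1}$ from sections of $F$ to sections of $E$. The $G_S$ differ by smoothing operators, so they define the same space $\HH$. Let $U_S\subset\HH$ be the set where $P_S+V:H^{m-k/2}\to H^{-k/2}$ is invertible. The determinant line bundle $\mathcal L$ of the family $P+V$ \cite{Q85,Segal} has holomorphic frames $e_S$ over $U_S$, related by
\[
e_S=g_{SS'}\,e_{S'},\qquad g_{SS'}(V)=\Det_F\big((P_{S'}+V)^{-1}(P_S+V)\big).
\]
Let $\tau'$ be a germ of trivializing section at a smooth $V_0$. We call it \emph{renormalized} if, for some $S$ with $V_0\in U_S$, the function $W\mapsto(e_S/\tau')(V_0+W)$ is a constant multiple of a solution of Problem~\ref{prob} for the operator $(G_S)_{V_0}$.

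\begin{thm}\label{t:quillen}
There are constants $c_S\ne0$ such that the sections $e_S/(c_S\DD_{G_S})$ glue to a holomorphic trivialization $\tau$ of $\mathcal L$ over all of $\HH$. The renormalized germs at any smooth $V_0$ are the germs of $ce^Q\tau$, with $c\in\C^*$ and $Q\in\OO_d$. Modulo constants, they form a principal $\OO_d$-bundle over $C^\infty(B)$, on which analytic continuation defines a flat connection with trivial holonomy.
\end{thm}

\subsection*{Relation with other works.}
The idea of classifying determinants by locality is Dang's \cite{Dang}. For smooth $V$, the comparison of zeta determinants with an expression like \eqref{e:model} is due to Friedlander \cite{Fried} and Dang, and Section~\ref{ss:zeta} is Friedlander's argument with power counting added. Hartmann and Lesch \cite{HL} treat constant $V$ in an abstract setting.

Formulas like \eqref{e:model} have been used in constructive field theory since Seiler \cite{Seiler}. For quantum electrodynamics on flat space, the order along a fixed ray is known; see Fry \cite{Fry} and the references there. Gravejat, Hainzl, Lewin and S\'er\'e \cite{GHLS} construct the Pauli--Villars vacuum energy on $\dot H^1(\R^3)$. We know of no earlier bound that is uniform in the critical norm in general dimension.

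Lemma~\ref{l:lindelof} is an operator version of Lindel\"of's theorem on entire functions of integer order \cite{Boas}. It is close in spirit to the work of Kalton \cite{Kalton} on sums of eigenvalues, which is linked to residues in \cite{KLPS}. Bounding a maximal function through a Mellin transform, as we do for $q=2$, is an idea found in Cowling \cite{Cowling}. The scaling step in Theorem~\ref{t:class} parallels the use of the scaling degree in \cite{BF}.

\section{Bounds on polygon amplitudes.}

The critical norm is based on $L^2$, so we can take absolute values on the Fourier side. The estimate of $T_n$ then reduces to a pointwise bound on a one-loop momentum integral.

\subsection{A multilinear inequality.}
For $\eta=(\eta_1,\dots,\eta_n)\in(\R^d)^n$, write $R=1+\max|\eta_i|$.

\begin{lemm}\label{l:multi}
Let $n\ge2$ and $k_1,\dots,k_n>0$. On $\R^d$,
\[
\int_{\eta_1+\dots+\eta_n=0}R^{\,d-\sum k_i}\prod_i|\hat V_i(\eta_i)|\le C\prod_i\|V_i\|_{H^{d/2-k_i}},
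\]
with $C$ locally uniform in the $k_i$.
\end{lemm}

\begin{proof}
After relabeling, we may restrict to the region where $\eta_1$ and $\eta_2$ are the two largest frequencies. There $R\asymp\jp{\eta_1}\asymp\jp{\eta_2}$. Let $l$ be dyadic. By Cauchy--Schwarz,
\[
\int_{|\eta|\le 2l}|\hat V_i|\le Cl^{k_i}\|V_i\|_{H^{d/2-k_i}}.
\]
By Young's inequality, the region $l\le R<2l$ therefore contributes at most
\[
C\prod_{i=1,2}l^{d/2-k_i}\|\hat V_i\|_{L^2(\jp\eta\asymp l)}\ \prod_{i\ge3}\|V_i\|_{H^{d/2-k_i}}.
\]
Now sum over $l$, using Cauchy--Schwarz again.
\end{proof}

\begin{lemm}\label{l:local}
Let $n\ge2$. Let $\mathcal B(V_1,\dots,V_n)$ be a finite sum of terms $\int c\,\partial^{\alpha_1}V_1^{i_1}\cdots\partial^{\alpha_n}V_n^{i_n}$, with $c$ smooth and supported in a chart, and $nk+\sum|\alpha_j|\le d$. For $a\ge0$,
\[
|\mathcal B(V_1,\dots,V_n)|\le C\|V_1\|_{s,-a}\prod_{i\ge2}\|V_i\|_{s,a}.
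\]
\end{lemm}

\begin{proof}
Cut off the $V_i$ to the chart, write $c=\int\hat c(\ell)e^{i\ell x}d\ell$, and absorb $e^{i\ell x}$ into $V_1$. This costs a power of $\jp\ell$, which $\hat c$ compensates. The remaining Fourier multiplier is $O(R^{d-nk})$. When $\sum\eta_i=0$ we have $1+\log\jp{\eta_1}\le C\prod_{i\ge2}(1+\log\jp{\eta_i})$. So Lemma~\ref{l:multi} applies to the $\hat V_i$ multiplied by their logarithmic weights.
\end{proof}

Lemma~\ref{l:local} shows that every $Q\in\OO_d$ is a continuous polynomial of degree at most $q$ on $H^s$; its linear part is integration against a smooth section. The lemma also applies to $\rho_n$, since by the composition formula the symbol of degree $-d$ of $V_1G\cdots V_nG$ involves at most $d-nk$ derivatives of the $V_i$.

\subsection{The amplitude in a strip.}
Fix $\delta=1/4$ and write $\theta=\re z$. For smooth $V_i$, let $Z_n$ be the meromorphic continuation of
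\[
Z_n(z;V_1,\dots,V_n)=\Tr(V_1G\Lambda^{-z}V_2G\cdots V_nG).
\]
In the strip $|\theta|\le\delta$ its only possible pole is a simple one at $0$, with residue $\rho_n(V_1,\dots,V_n)$. The constant term at $0$ is $T_n(V)$ when all $V_i=V$.

\begin{prop}\label{p:key}
For $2\le n\le q$ and $|\theta|\le\delta$,
\[
\boxed{|zZ_n(z;V_1,\dots,V_n)|\le Ce^{C|z|}\,\|V_1\|_{H^{s-\theta}}\prod_{i\ge2}\|V_i\|_{H^s}.}
\]
Moreover $|zZ_1(z;V)|\le Ce^{C|z|}\|V\|_{L^\infty}$.
\end{prop}

\begin{proof}
Let $n\ge2$, so that $k\le d/2$. Put $G_1=G\Lambda^{-z}$ and $k_1=k+\theta$, and put $G_i=G$ and $k_i=k$ for $i\ge2$. In this proof, constants may contain a factor $e^{C|z|}$.

\emph{Step 1: localization.} Decompose each $V_i$ with a fine partition of unity. In each resulting term, either all supports lie in one chart, or two cyclically consecutive supports are disjoint.

In the second case, the $G_i$ between these two supports can be replaced by a smoothing operator. Apply Lemma~\ref{l:multi} to three functions, with the positive weights $k_i$, $\frac{d-k}2$ and $\frac{d+k}2-k_i$, whose sum is $d$. It shows that
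\[
V_i:H^{k_i-k/2}\to H^{-k/2}\quad\text{has norm at most }C\|V_i\|_{H^{d/2-k_i}}.
\]
Hence every factor $V_iG_i$ is bounded on $H^{-k/2}$ and one of them is trace class, with the required bounds.

In the first case we work on $\R^d$ and replace $G_i$ by an operator whose classical symbol $g_i(x,\xi)$ is compactly supported in $x$. Write $g_i=\int e^{i\ell x}\hat g_i(\ell,\xi)\,d\ell$. The seminorms of $\hat g_i(\ell,\cdot)$ decay rapidly in $\ell$, and we absorb $e^{i\ell x}$ into $V_i$ at polynomial cost. Taking matrix entries, we are reduced to scalar symbols $g_i(\xi)$, provided that the estimate uses finitely many of their seminorms.

\emph{Step 2: the loop integral.} For large $\theta$ the trace is a constant times
\[
\int_{\sum\eta_i=0}\Gamma_z(\eta)\prod_i\hat V_i(\eta_i),\qquad
\Gamma_z(\eta)=\int_{\R^d}\prod_ig_i(\xi+p_i)\,d\xi,
\]
where $p_i=-(\eta_1+\dots+\eta_i)$ and $p_0=p_n=0$. By Lemma~\ref{l:multi}, it suffices to prove that the continuation of $\Gamma_z$ satisfies
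\begin{equation}\label{e:loop}
|z\Gamma_z(\eta)|\le CR^{\,d-nk-\theta},\qquad|\theta|\le\delta.
\end{equation}

Consider first the region $|\xi|\le2nR$. Choose $j$ with $|p_{j-1}-p_j|=R-1$. At every $\xi$, one of $\jp{\xi+p_{j-1}}$ and $\jp{\xi+p_j}$ is at least $cR$. The corresponding factor, say the $i$-th, is $O(R^{-k_i})$. The other factors have total exponent $\kappa=\sum_{l\ne i}k_l\le d-k+\delta<d$. By H\"older's inequality their integral over the region is at most
\[
C\prod_{l\ne i}\Big(\int_{|\xi|\le2nR}\jp{\xi+p_l}^{-\kappa}d\xi\Big)^{k_l/\kappa}\le CR^{d-\kappa}.
\]
So this region, whose contribution is entire in $z$, satisfies \eqref{e:loop}.

In the region $|\xi|>2nR$ we have $|p_i|\le|\xi|/2$. Put $J=d-nk\geq0$. Expand each $g_i$ in homogeneous components, and then by Taylor's formula in $p_i$. This gives
\[
\prod_ig_i(\xi+p_i)=\sum_{j=0}^Jh_j(z,\eta,\xi)+O\big(R^{J+1}|\xi|^{-d-1-\theta}\big),
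\]
where $h_j$ is homogeneous of degree $-nk-z-j$ in $\xi$ and is $O(R^j)$ for $|\xi|=1$. The remainder is integrable for $\theta>-1$ and contributes $O(R^{J-\theta})$. The term $h_j$ contributes
\[
\frac{(2nR)^{J-j-z}}{z+j-J}\int_{|\xi|=1}h_j.
\]
These formulas continue $\Gamma_z$ to $\theta>-1$ with polynomial bounds in $R$, which justifies the continuation under the integrals in $\eta$ and $\ell$. They also prove \eqref{e:loop}.

For $n=1$, the diagonal of the kernel of $G\Lambda^{-z}$ is locally $(2\pi)^{-d}\int g_1(x,\xi)\,d\xi$. The same expansion, with $R=1$ and $\eta=0$, bounds $z$ times this integral.
\end{proof}

\begin{prop}\label{p:Tn}
For $2\le n\le q$,
\begin{equation}\label{e:Tn}
T_n(V)=-\rho_n\big((\log\Lambda)V,V,\dots,V\big)+O(\|V\|_{H^s}^n).
\end{equation}
Consequently $|T_n(V)|\le C\|V\|_\HH^n$ for $1\le n\le q$.
\end{prop}

\begin{proof}
Let $h(z)=Z_n(z;\Lambda^zV,V,\dots,V)$. Since $\|\Lambda^zV\|_{H^{s-\theta}}=\|V\|_{H^s}$, Proposition~\ref{p:key} gives $|h|\le C\|V\|^n_{H^s}$ on the circle $|z|=\delta$. The constant term of $h$ at $0$ is $T_n(V)+\rho_n((\log\Lambda)V,V,\dots,V)$. This proves \eqref{e:Tn}.

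If $\epsilon=0$, the residue in \eqref{e:Tn} vanishes, because cyclicity gives
\[
n\rho_n(W,V,\dots,V)=\tfrac{d}{dt}\big|_{t=0}\rho_n(V+tW)=0.
\]
If $\epsilon=1$, Lemma~\ref{l:local} with $a=1/2$ bounds it by $C\|V\|_{s,1/2}^n$. Finally, $T_1$ is integration against a smooth section.
\end{proof}

\section{Proof of Theorem~\ref{t:growth}.}

\subsection{Extension to the critical space.}
Put $K=K(V)=\Lambda^{-k/2}VG\Lambda^{k/2}$. This is $VG$ acting on $H^{-k/2}$, transported to $L^2$. For smooth $V$ the nonzero eigenvalues do not depend on the Sobolev space, so $\Det_p(1+VG)=\Det_p(1+K)$. Note that $K$ is $\Lambda^{-k/2}V\Lambda^{-k/2}$ times a fixed bounded operator.

For $0<\alpha,\beta<d/2$ and $u=d/(\alpha+\beta)$, we have
\begin{equation}\label{e:cw}
\|\Lambda^{-\alpha}V\Lambda^{-\beta}\|_{u,\infty}\le C\|V\|_{L^u}.
\end{equation}
Indeed, after localizing in charts, split $|V|$ into its powers $\alpha/(\alpha+\beta)$ and $\beta/(\alpha+\beta)$, and apply \eqref{e:cwikel} to each side. If $q\ge2$ then $H^s\subset L^q$. If $q=1$ then $\sigma_j(\Lambda^{-d/2})\le Cj^{-1/2}$. So in all cases
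\begin{equation}\label{e:weak}
\|K\|_{q,\infty}\le CN(V).
\end{equation}

If $q<2$, the square of the Hilbert--Schmidt norm of $\Lambda^{-k/2}V\Lambda^{-k/2}$ is locally bounded by $C\int|\hat V(\eta)|^2w(\eta)\,d\eta$, where
\[
w(\eta)=\int\jp\xi^{-k}\jp{\xi+\eta}^{-k}d\xi\le C\jp\eta^{d-2k}(1+\log\jp\eta)^\epsilon.
\]
Here $\epsilon=0$ for $d/2<k<d$ and $\epsilon=1$ for $k=d$.

Thus $K:\HH\to\II_p$ is bounded for every $q\geq1$. By Proposition~\ref{p:Tn} and Lemma~\ref{l:local}, $e^Q\DD_G$ extends to an entire function on $\HH$, with the stated zeros.

\subsection{A Lindel\"of lemma for operators.}

\begin{lemm}\label{l:lindelof}
Let $\omega\ge2$, and let $K$ be an operator with $\sigma_j(K)\le(\omega/j)^{1/q}$ for all $j$.
\begin{enumerate}
\item $\log|\Det_p(1+K)|$ is at most $C\omega$ if $q$ is not an integer, and at most $C\omega\log\omega$ if it is.
\item Let $q$ be an integer and $0<q_-<q<q_+$. If $K=K_-+K_+$ with $\sigma_j(K_\pm)\le(\omega/j)^{1/q_\pm}$, then
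\[
\log|\Det_p(1+K)|\le\frac{(-1)^q}{q}\re\Tr(K_-K^{q-1})+C\omega.
\]
\end{enumerate}
The constants depend only on $q$ and $q_\pm$.
\end{lemm}

\begin{proof}
(1) Weyl's inequality gives $|\mu_j|\le(e\omega/j)^{1/q}$. The logarithm of the modulus of the $j$-th factor of $\Det_p$ is at most $C\min(|\mu_j|^{p-1},|\mu_j|^p)$. Now sum over $j$.

(2) Let $A$ be the sum of the first $l=\lceil2^q\omega\rceil$ terms of the singular value decomposition of $K$, and let $K'=K-A$. Then $\|K'\|\le1/2$ and $\|K'\|_p^p\le C\omega$. We have
\[
\Det_p(1+K)=\Det_p(1+K')\,\Det_F\big(1+(1+K')^{-1}A\big)\exp\sum_{n=1}^q\frac{(-1)^n}n\Tr(K^n-K'^n).
\]
This is clear when $K'$ has finite rank, and follows in general by continuity in $\II_p$. The logarithms of the moduli of the first two factors are at most $C\omega$ and $\sum_{j\le l}\log(1+2(\omega/j)^{1/q})\le C\omega$.

Next, $K^n-K'^n=\sum_{i<n}K^iAK'^{\,n-1-i}$. By Horn's inequality, a product of $n<q$ of the operators $A,K,K'$ which contains $A$ has trace norm at most $\sum_{j\le l}(\omega/j)^{n/q}\le C\omega$. This handles $n<q$. For $n=q$, it also handles the terms which end in $K'$, since we may discard that factor. Only $\Tr(AK^{q-1})$ remains.

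Put $X=A-K_-=K_+-K'$. The second expression gives $\sigma_j(X)\le C(\omega/j)^{1/q_+}$ for $j\le2l$. The first gives $\sigma_j(X)\le\sigma_{j-l}(K_-)\le C(\omega/j)^{1/q_-}$ for $j>2l$. Therefore
\[
\|XK^{q-1}\|_1\le C\sum_{j\le2l}\Big(\frac\omega j\Big)^{1-\frac1q+\frac1{q_+}}+C\sum_{j>2l}\Big(\frac\omega j\Big)^{1-\frac1q+\frac1{q_-}}\le C\omega.\qedhere
\]
\end{proof}

\subsection{The growth bound.}\label{ss:growth}
By mollification it suffices to treat smooth $V$. Let $r=2+N(V)$. The polynomials $Q$ and $T_n$, $n\le q$, are $O(r^q)$. By \eqref{e:weak}, Lemma~\ref{l:lindelof}(1) applies with $\omega=Cr^q$. This proves \eqref{e:growth} unless $q$ is an integer and $\nu=0$, which we now assume.

We cut $K$ at a frequency adapted to $V$. Put $\lambda=r^{1/k}$ and
\[
V_z=\begin{cases}\Lambda^zV&\text{if }q\ge3,\\ V\,|V/r|^{z/k}&\text{if }q=2,\\ V&\text{if }q=1,\end{cases}
\qquad K(z)=\Lambda^{-k/2}V_z\,G\Lambda^{k/2-z}.
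\]
The family $K(z)$ is holomorphic and bounded in the strip $|\theta|\le\delta$, and $K(0)=K$. By the residue theorem, $K=K_-+K_+$ with
\[
K_-=\frac1{2\pi i}\int_{\theta=\delta}\lambda^zK(z)e^{z^2}\frac{dz}z,\qquad
K_+=-\frac1{2\pi i}\int_{\theta=-\delta}\lambda^zK(z)e^{z^2}\frac{dz}z.
\]
We claim that, with $q_\pm=d/(k\mp\delta)$,
\begin{equation}\label{e:pm}
\|K_\pm\|_{q_\pm,\infty}\le Cr\lambda^{\mp\delta}=C(r^q)^{1/q_\pm}.
\end{equation}

If $q\ge2$, then $\|V_z\|_{L^{d/(k+\theta)}}\le Cr$. For $q\ge3$ this is the Sobolev embedding of $H^{s-\theta}$, and for $q=2$ it is a direct computation. By \eqref{e:cw}, $\|K(z)\|_{q_\pm,\infty}\le Cr$ on the line $\theta=\mp\delta$. Since $q_\pm>1$, integration gives \eqref{e:pm}.

If $V_z=V$, then $K_-=K\psi(\Lambda/\lambda)$, where $\psi(u)=\frac1{2\pi i}\int_{\theta=\delta}u^{-z}e^{z^2}\frac{dz}z$. We have $|\psi(u)|\le Cu^{-\delta}$ and $|1-\psi(u)|\le Cu^\delta$. So \eqref{e:pm} follows from $\sigma_j(\Lambda^{-\alpha})\le Cj^{-\alpha/d}$. This last argument works for every $q$ as soon as $\|V\|_{L^\infty}\le Cr$.

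By Lemma~\ref{l:lindelof}(2), it remains to show that
\begin{equation}\label{e:mellin}
\Tr(K_-K^{q-1})=\frac1{2\pi i}\int_{\theta=\delta}\lambda^zZ_q(z;V_z,V,\dots,V)\,e^{z^2}\frac{dz}z
\end{equation}
is $O(r^q)$.

\subsubsection*{The case $q\ne2$.}
The function $h(z)=Z_q(z;V_z,V,\dots,V)$ has residue $\rho_q(V)=0$, so it is holomorphic in the strip. By Proposition~\ref{p:key} and the maximum principle, $|h(z)|\le Ce^{C|z|}r^q$. Move the contour to $\theta=-\delta$. The integral becomes $h(0)+O(\lambda^{-\delta}r^q)=O(r^q)$.

\subsubsection*{The case $q=2$.}
Here $s=0$. Write $Z_2(z;W,V)=\int_M\jp{W,\Pi_z}$, where $\Pi_z$ is a smooth section of $B^*$. For $\theta=\delta$ this formula holds for all bounded $W$. As $\rho_2$ is symmetric and vanishes on the diagonal, it vanishes identically, and $\Pi_z$ is holomorphic in the strip. Proposition~\ref{p:key}, duality and the maximum principle give
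\[
\Lambda^z\Pi_z=u_0+zu(z),\qquad\|u_0\|_{L^2}+\|u(z)\|_{L^2}\le Ce^{C|z|}\|V\|_{L^2},
\]
with $u$ holomorphic. We have $\lambda^zV_z=\mu^zV$, where $\mu(x)=|V(x)|^{1/k}$.

Write $e^{z^2}/z=\frac12\Gamma(z/2)+\gamma(z)$, with $\Gamma$ Euler's function. Then $\gamma$ is holomorphic in the strip and decays exponentially. By Mellin inversion, and after moving the regular terms to the imaginary axis, \eqref{e:mellin} equals
\[
\int_M\big\langle V(x),(e^{-\Lambda^2/\mu(x)^2}u_0)(x)\big\rangle
+\frac1{2\pi i}\int_{\theta=0}\int_M\mu^z\big\langle V,\Lambda^{-z}\big(\gamma(z)u_0+e^{z^2}u(z)\big)\big\rangle\,dz.
\]
Points where $V$ vanishes are omitted from these integrals. In the second term $|\mu^z|=1$ and $\Lambda^{-z}$ is unitary, so this term is $O(\|V\|_{L^2}^2)$.

The first term is at most $\|V\|_{L^2}\big\|\sup_{t>0}|e^{-t\Lambda^2}u_0|\big\|_{L^2}$. By Kato's inequality, $|e^{-t\Lambda^2}u_0|$ is dominated by the scalar heat flow of $|u_0|$. The maximal function of that flow is bounded on $L^2$ \cite[Chapter III]{Stein}. So this term is $O(\|V\|_{L^2}^2)$ too, and \eqref{e:growth} is proved.

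\subsection{Zeta determinants.}\label{ss:zeta}
Let $L_t=(P+tV)U$, of order $l$, with $V$ small in $C^\infty$. Then $\dot L_tL_t^{-1}=A_t$, where $A_t=VG(1+tVG)^{-1}$. By \eqref{e:weights} and \eqref{e:ray},
\begin{equation}\label{e:zeta}
\frac d{dt}\log\frac{\Det_\zeta L_t}{\DD_G(tV)}=-\res\big(A_t(l^{-1}\log L_t-\log\Lambda)\big).
\end{equation}

Say that a symbol of order $b$ depending on $V$ is \emph{graded} if, for every $j$, its component of degree $b-j$ is a polynomial in the jet of $V$ and in $t$, with smooth coefficients, whose monomials have dimension at most $j$. The composition formula preserves this property, since each $x$-derivative comes with a $\xi$-derivative.

The symbol of $VG$, seen as an operator of order $0$, is graded. Hence so is that of $A_t\sim\sum_{n\geq1}(-t)^{n-1}(VG)^n$. The symbol of $L_t$ is graded, and its principal part does not depend on $V$. Seeley's recursion then shows that the symbol of the resolvent of $L_t$ is graded, and so is the symbol of order $0$ of $l^{-1}\log L_t-\log\Lambda$.

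The right side of \eqref{e:zeta} is the integral of a component of degree $-d$, and it vanishes at $V=0$. It is therefore a polynomial in $t$ with coefficients in $\OO_d$. Integrating from $0$ to $1$ completes the proof of Theorem~\ref{t:growth}. \qed

\section{Proof of Theorem~\ref{t:class}.}

\subsection{The functions $e^Q\DD_G$ are solutions.}

\begin{lemm}\label{l:model}
The function $\DD_G$ satisfies (i) and (ii) at every smooth $V$ for which $1+VG$ is invertible.
\end{lemm}

\begin{proof}
The differential of $\log\Det_p(1+VG)$ in the direction $W$ is
\[
(-1)^{p-1}\Tr\big(WG(VG)^{p-1}(1+VG)^{-1}\big).
\]
This pairs $W$ with the diagonal of the kernel of a pseudodifferential operator of order $-pk<-d$, which is smooth. The differential of $T_n$ is a sum of finite parts of traces $\Tr(WA\Lambda^{-z}A')$, which have smooth densities by Section~\ref{ss:seeley}. This proves (i).

For small $V$ we have $\log\DD_G(V)=\sum_{n\ge1}\frac{(-1)^{n+1}}n\Tr^\Lambda((VG)^n)$. Differentiate in directions $V_1,V_2$ with disjoint supports. Every resulting product contains both $V_1$ and $V_2$, and is smoothing by pseudolocality. On such products $\Tr^\Lambda$ is the ordinary, cyclic trace. We obtain
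\[
-\sum_{a,b\ge0}(-1)^{a+b}\Tr\big(V_1G(VG)^aV_2G(VG)^b\big)=-\Tr(V_1G_VV_2G_V).
\]
For general $V$, both sides of (ii) are meromorphic along the line $\C V$, so they agree.
\end{proof}

For $Q\in\OO_d$, the differential $DQ(V)$ is smooth by integration by parts, and $D^2Q(V)$ vanishes on pairs with disjoint supports. Also $H^t\subset\HH$ for $t>s$. So $e^Q\DD_G$ solves Problem~\ref{prob}.

\subsection{There are no other solutions.}
Let $f$ be a solution. We may increase $t$ so that $s<t<s+\frac k{d+1}$. On a small ball of $H^t$, the function $Q=\log f-\log\DD_G$ is bounded and holomorphic. Write $Q(V)=\sum_{n\ge1}Q_n(V,\dots,V)$, where the $Q_n$ are symmetric and continuous on $H^t$. We must show that $Q\in\OO_d$.

\emph{Step 1: smoothness.} Let $(e_j)$ be an orthonormal basis of $L^2(B)$ with $\Lambda e_j=\lambda_je_j$. Fix a small $V\in C^\infty(B)$, and put $h_j(\zeta)=DQ(\zeta V)(e_j)$ for $|\zeta|<2$. Cauchy's inequality gives $|h_j|\le C\lambda_j^t$. So the subharmonic functions $\log|h_j|/\log(2\lambda_j)$ are uniformly bounded above. By (i) they tend to $-\infty$ at each point, and by Hartogs' lemma they do so uniformly on $|\zeta|\le1$.

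Hence each Taylor coefficient of $h_j$ decays faster than any power of $\lambda_j$. This means that $Q_n(V,\dots,V,\cdot)$ is smooth. By polarization, so is $Q_n(V_1,\dots,V_{n-1},\cdot)$ for all smooth $V_i$. In particular $Q_1\in\OO_d$.

\emph{Step 2: locality.} Let $n\ge2$. By (ii) and polarization, $Q_n$ vanishes as soon as two of its arguments have disjoint supports. Its Schwartz kernel is thus supported on the total diagonal of $M^n$. By Schwartz's structure theorem \cite[Theorem 2.3.5]{Hormander}, in a chart,
\[
Q_n(V_1,\dots,V_n)=\sum_\alpha\big\langle u_\alpha,\ \partial^{\alpha_1}V_1\otimes\dots\otimes\partial^{\alpha_{n-1}}V_{n-1}\otimes V_n\big\rangle,
\]
where the sum is finite and the $u_\alpha$ are distributions. Take $V_1,\dots,V_{n-1}$ to be monomials near a given point. Step 1 and induction on $|\alpha|$ show that all $u_\alpha$ are smooth.

\emph{Step 3: scaling.} Suppose that the $u_\alpha$ are not all zero. Let $J$ be the largest $|\alpha|$ with $u_\alpha\ne0$, and let $x_0$ be a point where such a coefficient does not vanish. Put $V_i=\lambda^k\phi_i(\lambda(x-x_0))$ with $\phi_i\in C_c^\infty$. As $\lambda\to\infty$,
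\[
Q_n(V_1,\dots,V_n)=\lambda^{nk+J-d}\Big(\int\sum_{|\alpha|=J}\big\langle u_\alpha(x_0),\partial^{\alpha_1}\phi_1\otimes\dots\otimes\partial^{\alpha_{n-1}}\phi_{n-1}\otimes\phi_n\big\rangle+o(1)\Big),
\]
and we can choose the $\phi_i$ so that the integral is not zero. Since $t>s\geq-d/2$, we have $\|V_i\|_{H^t}\le C\lambda^{t-s}$. With $w=nk+J$, continuity of $Q_n$ therefore gives
\[
w-d\le n(t-s)<\frac{nk}{d+1}\le\frac w{d+1}.
\]
So $w<d+1$, and $w\le d$ because $w$ is an integer. Thus $Q_n=0$ for $n>q$, and a partition of unity in the last argument shows that $Q\in\OO_d$. The identity $f=e^Q\DD_G$ spreads to the original ball by analytic continuation along rays. \qed

\section{Proof of Theorem~\ref{t:sharp}.}

If $f$ is bounded on a ball for some norm, it is bounded on a ball for every stronger norm. So in (1) and (2) it suffices to consider $t=s$. If a solution $f$ is bounded on a ball of $H^{s,a}$, then $D^2\log f(0)$ is a bounded bilinear form on $H^{s,a}$. By (ii),
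\begin{equation}\label{e:hess}
|\Tr(V_1GV_2G)|\le C\|V_1\|_{s,a}\|V_2\|_{s,a}\quad\text{for disjoint supports}.
\end{equation}
We use coordinates centered at a point of $M$, in which the metric is Euclidean at $0$. A computation with the Fourier transform shows that, for $\phi\in C_c^\infty(\R^d)$ and large $\lambda$,
\begin{equation}\label{e:bump}
\|\lambda^k\phi(\lambda\,\cdot)\|_{s,a}\le C(\log\lambda)^a\qquad\text{if }k<d\text{ or }\textstyle\int\phi=0.
\end{equation}
The principal symbol of $G$ is denoted by $g$.

\subsection{The Sobolev exponent.}
Let $k<d$, and let $G_0$ be the inverse Fourier transform of $g(0,\cdot)$. It is nonzero, homogeneous of degree $k-d$, smooth away from $0$, and has parity $(-1)^k$. The kernel of $G$ satisfies $\lambda^{k-d}G(x/\lambda,y/\lambda)\to G_0(x-y)$, locally uniformly on $x\neq y$.

Choose $w\ne0$ with $G_0(w)\ne0$, and put $\beta=G_0(w)^*$. Let $\phi_1,\phi_2\ge0$ be small bumps at $w$ and at $0$, and let $V_i=\lambda^k\phi_i(\lambda x)\beta$. Then
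\[
\Tr(V_1GV_2G)\longrightarrow(-1)^k\iint\phi_1(x)\phi_2(y)\tr\big((\beta G_0(x-y))^2\big)\,dx\,dy\ne0.
\]
With \eqref{e:hess} and \eqref{e:bump}, this forces $a\ge0$. This proves (1), and also (2) when $\epsilon=0$.

\subsection{The logarithmic weight.}
Let $d$ be even, and suppose that a solution $f$ is bounded on a ball of $H^{s,a}$ with $0\le a<1/2$.

\subsubsection*{Bosons with $d=2$.}
Here $k=d$ and $\epsilon=1$. The kernel of $G$ is $-\frac1{2\pi}\log\mathrm{dist}(x,y)\,\mathrm{Id}$ plus a H\"older continuous matrix. Choose $\phi_1,\phi_2$ of integral zero, with disjoint supports, such that
\[
I=\iint\phi_1(x)\phi_2(y)\log|x-y|\,dx\,dy\ne0.
\]
Derivatives of suitable bumps have these properties. For $V_i=\lambda^2\phi_i(\lambda x)\,\mathrm{Id}$, the terms that are constant in $(x,y)$ drop out, and
\[
\Tr(V_1GV_2G)=-\frac{\operatorname{rk}E}{2\pi^2}\,I\log\lambda+O(1).
\]
This contradicts \eqref{e:hess} and \eqref{e:bump}.

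\subsubsection*{The other cases.}
Now $k\le d/2$ and $s\geq0$ is an integer. By Theorem~\ref{t:class} and Lemma~\ref{l:local}, $T_2$ is bounded on $H^{s,a}$. By \eqref{e:Tn} and polarization,
\begin{equation}\label{e:pol}
\big|\rho_2((\log\Lambda)V,W)+\rho_2((\log\Lambda)W,V)\big|\le C\|V\|_{s,a}\|W\|_{s,a}.
\end{equation}
Take $V=\chi\beta e^{i\lambda x\cdot\eta}$ and $W=\chi\beta e^{-i\lambda x\cdot\eta}$, where $\eta\neq0$, $\beta$ is a local section of $B$, and $\chi$ is a real cutoff near $0$. The right side of \eqref{e:pol} is $O(\lambda^{2s}(\log\lambda)^{2a})$.

The inequality $|\log u|\le u+u^{-1}$ gives $\|(\log\Lambda-\log\lambda)V\|_{H^s}\le C\lambda^s$, and likewise for $W$. So the left side of \eqref{e:pol} is $2\log\lambda\,|\rho_2(V,W)|+O(\lambda^{2s})$. By the composition formula, $\lambda^{-2s}\rho_2(V,W)\to(2\pi)^{-d}\int\chi^2b(x,\eta)\,dx$, where
\[
b(x,\eta)=\frac1{(2s)!}\int_{|\xi|=1}\tr\big(\beta\,((\eta\cdot\partial_\xi)^{2s}g)\,\beta g\big)\,d\xi.
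\]
If $b(0,\cdot)\not\equiv0$ for some $\beta$, we conclude that $\epsilon=1$, and we reach a contradiction by taking $\chi$ with small support.

Let $\Delta_\eta$ and $\Delta_\xi$ be the sums of second derivatives. At $x=0$,
\[
\Delta_\eta^sb=\int_{|\xi|=1}\tr\big(\beta(\Delta_\xi^sg)\beta g\big)\,d\xi.
\]
For bosons, $g=|\xi|^{-2}$ and $s=(d-4)/2$. From $\Delta_\xi|\xi|^{-l}=l(l+2-d)|\xi|^{-l-2}$ we get $\Delta_\xi^sg=c|\xi|^{2-d}$ with $c\ne0$. So $\beta=\mathrm{Id}$ works.

For fermions, let $\sum c_i\xi_i$ be the principal symbol of $D$. Then $g=\sum c_i^*\xi_i/|\xi|^2$ and $s=(d-2)/2$. From $\Delta_\xi(\xi_i|\xi|^{-l})=l(l-d)\xi_i|\xi|^{-l-2}$ we see that $\Delta_\eta^sb$ is a nonzero multiple of $\sum_i\tr(\beta c_i^*\beta c_i^*)$. For $\beta=c_1$, the Clifford relations show that this sum is $(2-d)\operatorname{rk}E$. It is nonzero for $d\ge4$.

For fermions with $d=2$, the form $\rho_2$ contains no derivatives. So $\epsilon=1$ holds exactly when $b\ne0$ at some point for some $\beta$, and the argument above applies there. For a Cauchy--Riemann operator $c_2=\pm ic_1$, the sum vanishes for all $\beta$, and $\epsilon=\nu=0$. This proves (2).

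\subsection{The growth.}
Let $q$ be an integer and $\rho_q(V)\ne0$. Apply Section~\ref{ss:growth} to $\zeta V$, with $|\zeta|=r$ large and $\lambda=r^{1/k}$, using the constant family $V_z=\zeta V$. The integrand of \eqref{e:mellin} now has a double pole at $0$, and
\[
\Tr(K_-K^{q-1})=\zeta^q\big(\rho_q(V)\log\lambda+O(1)\big).
\]
Put $b_0=(-1)^q\rho_q(V)/d$. Lemma~\ref{l:lindelof}(2) shows that
\[
u(\zeta)=\log|\DD_G(\zeta V)|-\re(b_0\zeta^q)\log r\le Cr^q\qquad\text{on }|\zeta|=r.
\]
The mean of $u$ on this circle is nonnegative by subharmonicity, so the mean of $|u|$ is $O(r^q)$.

Write $\varphi(\zeta)=e^{h(\zeta)}\DD_G(\zeta V)$ with $h$ entire. On the circle, the $q$-th Fourier coefficient of $\re h$ is a constant times $r^q$. Hence that of $\log|\varphi|$ is $\frac12b_0r^q\log r+O(r^q)$. But this coefficient is bounded by the mean of $\big|\log|\varphi|\big|$, which is at most $2\max\log^+|\varphi|-\log|\varphi(0)|$. The first claim of (3) follows.

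If $P$ is self-adjoint, $k=m$ and $V=\mathrm{Id}$, the zeros of $\varphi$ are the eigenvalues of $-P$. By Weyl's law at least $cr^{d/k}$ of them lie in $|\zeta|\le r/2$. Jensen's formula gives the second claim. \qed

\section{Proof of Theorem~\ref{t:quillen}.}

The sets $U_S$ cover $\HH$. Indeed, given $V$, choose one smooth finite rank $S$ that makes $P_S$ invertible and another that makes $P_S+V$ invertible. All but finitely many points of the complex line through them do both.

The operator $(P_S+V)P_S^{-1}$ is block triangular, with diagonal blocks $1+VG_S$ and $1$. By Theorem~\ref{t:growth}, $U_S$ is therefore the set where $\DD_{G_S}\ne0$.

Let $V$ be smooth and $t$ small. The operator $V(P_S+tV)^{-1}$ has diagonal blocks $VG_S(1+tVG_S)^{-1}$ and $0$. Using \eqref{e:ray}, and the fact that $\Tr^\Lambda=\Tr$ on smoothing operators, we find
\[
\frac d{dt}\log g_{SS'}(tV)=\Tr\big(V(P_S+tV)^{-1}-V(P_{S'}+tV)^{-1}\big)=\frac d{dt}\log\frac{\DD_{G_S}(tV)}{\DD_{G_{S'}}(tV)}.
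\]
Fix $S_0$ and put $c_S=g_{SS_0}(0)$, so that $g_{SS'}(0)=c_S/c_{S'}$. By integration, analytic continuation in $t$, and density of smooth sections,
\[
\boxed{g_{SS'}=\frac{c_S\DD_{G_S}}{c_{S'}\DD_{G_{S'}}}\quad\text{on }U_S\cap U_{S'}.}
\]
Hence the sections $e_S/(c_S\DD_{G_S})$ agree on overlaps and define $\tau$.

Let $V_0\in U_S$ be smooth and put $G'=(G_S)_{V_0}$. This is a classical operator of order $-k$, and $G'_W=(G_S)_{V_0+W}$. By Theorem~\ref{t:growth} and Lemma~\ref{l:model}, the function $W\mapsto(e_S/\tau)(V_0+W)$ is a constant multiple of a solution of Problem~\ref{prob} for $G'$. By Theorem~\ref{t:class} applied to $G'$, a germ $\tau'$ has the same property if and only if $(\tau'/\tau)(V_0+W)=ce^{Q(W)}$ with $c\in\C^*$ and $Q\in\OO_d$. This condition does not involve $S$.

The space $\C\oplus\OO_d$ is stable under translation by a smooth section. So the renormalized germs at $V_0$ are exactly the germs of the global sections $ce^Q\tau$. Modulo constants, $\OO_d$ acts freely and transitively on them. The sections $e^Q\tau$ are the horizontal sections of the resulting principal bundle. They are globally defined, so the connection is flat and its holonomy is trivial. \qed

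\begin{thebibliography}{99}

\bibitem{Boas} R.~P.~Boas, \emph{Entire functions}, Academic Press, 1954.

\bibitem{BF} R.~Brunetti, K.~Fredenhagen, Microlocal analysis and interacting quantum field theories: renormalization on physical backgrounds, \emph{Comm. Math. Phys.} 208 (2000), 623--661.

\bibitem{Cowling} M.~Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} 117 (1983), 267--283.

\bibitem{Cwikel} M.~Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, \emph{Ann. of Math.} 106 (1977), 93--100.

\bibitem{Dang} N.~V.~Dang, Renormalization of determinant lines in quantum field theory, \emph{Anal. PDE} 15 (2022), 1--62; arXiv:1901.10542.

\bibitem{Fried} L.~Friedlander, On multiplicative properties of determinants, arXiv:1801.10606.

\bibitem{Fry} M.~P.~Fry, Stability of QED, arXiv:1108.4345.

\bibitem{GHLS} P.~Gravejat, C.~Hainzl, M.~Lewin, \'E.~S\'er\'e, Construction of the Pauli--Villars-regulated Dirac vacuum in electromagnetic fields, \emph{Arch. Ration. Mech. Anal.} 208 (2013); arXiv:1204.2893.

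\bibitem{HL} L.~Hartmann, M.~Lesch, Zeta and Fredholm determinants of self-adjoint operators, \emph{J. Funct. Anal.} 283 (2022); arXiv:2106.02444.

\bibitem{Hormander} L.~H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{Kalton} N.~J.~Kalton, Spectral characterization of sums of commutators I, \emph{J. Reine Angew. Math.} 504 (1998), 115--125.

\bibitem{KLPS} N.~Kalton, S.~Lord, D.~Potapov, F.~Sukochev, Traces of compact operators and the noncommutative residue, \emph{Adv. Math.} 235 (2013), 1--55.

\bibitem{KV} M.~Kontsevich, S.~Vishik, Determinants of elliptic pseudo-differential operators, arXiv:hep-th/9404046.

\bibitem{PS} S.~Paycha, S.~Scott, A Laurent expansion for regularized integrals of holomorphic symbols, \emph{Geom. Funct. Anal.} 17 (2007), 491--536.

\bibitem{Q85} D.~Quillen, Determinants of Cauchy--Riemann operators over a Riemann surface, \emph{Funct. Anal. Appl.} 19 (1985), 31--34.

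\bibitem{Q89} D.~Quillen, Notebooks, 30 April 1989, Clay Mathematics Institute; quoted in \cite{Dang}.

\bibitem{Seeley} R.~T.~Seeley, Complex powers of an elliptic operator, \emph{Proc. Sympos. Pure Math.} 10 (1967), 288--307.

\bibitem{Segal} G.~Segal, The definition of conformal field theory, in \emph{Topology, geometry and quantum field theory}, Cambridge University Press, 2004.

\bibitem{Seiler} E.~Seiler, Schwinger functions for the Yukawa model in two dimensions with space-time cutoff, \emph{Comm. Math. Phys.} 42 (1975), 163--182.

\bibitem{Simon} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., American Mathematical Society, 2005.

\bibitem{Stein} E.~M.~Stein, \emph{Topics in harmonic analysis related to the Littlewood--Paley theory}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
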